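\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}[cor]{Theorem}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[cor]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\ck}{\mathcal{CK}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\f}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Conformal Killing 2-forms on homogeneous 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the oriented homogeneous Riemannian 4-manifolds, with arbitrary fundamental group, which carry a non-zero conformal Killing 2-form. For each of them we compute the dimensions of the spaces of self-dual and anti-self-dual solutions. This completes a theorem of Andrada, Barberis and Moroianu on simply connected Lie groups and extends it to all homogeneous spaces. In particular, the dimension which they left undetermined is equal to $6$.
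\end{abstract}

\maketitle

\section{Introduction}

A 2-form $\omega$ on a Riemannian manifold is {\em conformal Killing} if $\nabla\omega$ has no component besides those given by $\dd\omega$ and $\delta\omega$, and it is {\em Killing} if moreover $\delta\omega=0$. We refer to \cite{uwe} for the general theory. On an oriented 4-manifold the space $\ck$ of conformal Killing 2-forms is the sum of its self-dual and anti-self-dual parts $\ck_\pm$, whose dimensions will be denoted by $k_\pm$.

Andrada, Barberis and Moroianu \cite[Theorem 5.2]{ABM} proved that a simply connected 4-dimensional Lie group with a left invariant metric and with $\ck\ne0$ is conformally flat, or is one of the half-conformally flat groups $G(\frac12,b)$, $G(1,b)$ of De Smedt and Salamon \cite{DS}, or has a left invariant conformally K\"ahler structure. For $G(1,b)$ they obtained only the bound $k_+\ge1$. In the last case their theorem does not say which metrics occur, nor for which of them $k_-=1$.

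Invariant locally conformally K\"ahler structures in dimension 4 have been listed up to Lie algebra automorphisms by Ovando \cite{ov} in the K\"ahler case, by Alekseevsky, Cort\'es, Hasegawa and Kamishima \cite{achk} on reductive Lie algebras, and, after \cite{ABM} and with computer assistance, by Angella and Origlia \cite{AO} on solvable ones. These lists treat one complex structure at a time, and the same Riemannian manifold can appear in them many times, so they do not give the numbers $k_\pm$. A Lorentzian relative of the case $k_+=k_-=1$ was studied by Van den Bergh \cite{vdb}.

Here we solve the problem for all homogeneous Riemannian 4-manifolds. Our main results are Theorems \ref{main} and \ref{main2}. The first one lists, up to homothety and without repetition, the simply connected homogeneous spaces with $\ck\neq0$, and gives $k_\pm$ for each of them. The groups $G(1,b)$ have $(k_+,k_-)=(6,1)$. Exactly five one-parameter families have $(k_+,k_-)=(1,1)$, and exactly two families, with one and two parameters, have $(k_+,k_-)=(1,0)$. The second theorem gives the classification and the dimensions for homogeneous spaces which are not simply connected. Altogether, the pairs $(k_+,k_-)$ with $k_+\ge k_-$ which occur on homogeneous 4-manifolds are precisely
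$$(10,10),\ (8,1),\ (6,6),\ (6,1),\ (4,4),\ (3,3),\ (1,1),\ (1,0),\ (0,0).$$
As an application we find the simply connected homogeneous spaces which are not conformally flat and have a non-parallel Killing 2-form (Corollary \ref{killing}). The forms are never assumed to be invariant.

The argument starts from the reduction of \cite{ABM}, recalled in Section \ref{s2}. In Section \ref{s3} we write the structure equations of a conformally K\"ahler Lie group in an orthonormal coframe adapted to the Lee form. The Jacobi identity becomes a system of six equations which can be solved by hand. The Lie algebras found in this way are of course among those of \cite{ov,achk,AO}, but we do not use these classifications. The advantage of the adapted coframe is that it displays the self-dual Weyl tensor, the isometry invariants and the complex structures of the opposite orientation. Section \ref{s4} treats the (half-)conformally flat spaces, using the fact, due to Barberis \cite{bar}, that $G(1,0)$ is conformally hyperk\"ahler. The main theorems are proved in Section \ref{s5}.

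\section{Preliminaries}\label{s2}

Manifolds are connected and oriented. Orientability is no real restriction: on a non-orientable 4-manifold, $\omega\mapsto\omega_+$ identifies $\ck$ with the space $\ck_+$ of the orientation cover. Homotheties are allowed to reverse the orientation.

\subsection{Conformal Killing forms in dimension 4}

We identify vectors with 1-forms, and 2-forms with skew-symmetric endomorphisms. A self-dual form $\omega$ on $(M^4,g)$ is conformal Killing if and only if
\begin{equation}\label{ck}
\nabla_X\omega=(X\wedge\theta)_+\qquad\text{for all }X\in TM,
\end{equation}
for some 1-form $\theta$, and then $\theta=-\frac23\delta\omega$. Let $\W^\pm$ be the two halves of the Weyl tensor. The following facts can be found in \cite[Section 3]{ABM}. The second one is due to Pontecorvo \cite{pon}, and for the fourth one see also \cite{DT}.

\begin{itemize}
\item[(F1)] If $\omega$ is conformal Killing for $g$, then $h^3\omega$ is conformal Killing for $h^2g$.
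\item[(F2)] If $\omega\in\ck_+$, then $|\omega|^{-2}g$ is K\"ahler where $\omega\ne0$, with K\"ahler form $\sqrt2|\omega|^{-3}\omega$. On a K\"ahler surface of scalar curvature $s$, the eigenvalues of $\W^+$ are $\frac s6,-\frac s{12},-\frac s{12}$.
\item[(F3)] If $k_+\ge2$, then $\W^+=0$.
\item[(F4)] If $g$ is Ricci-flat and $\W^+=0$, the form $\theta$ in \eqref{ck} is a Killing field and $(\dd\theta)_+=0$.
\item[(F5)] A simply connected conformally flat manifold has $k_\pm=10$. The spaces $\CP^2$ and $\CH^2$, with the orientation opposite to the complex one, have $(k_+,k_-)=(8,1)$.
\end{itemize}

On a simply connected manifold, a {\em conformally K\"ahler structure} is an integrable orthogonal complex structure $J$ whose fundamental form satisfies $\dd\Omega=\vartheta\wedge\Omega$ with $\dd\vartheta=0$. We call $\vartheta$ the Lee form, and we say that $J$ is positive if it induces the given orientation.

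\subsection{Homogeneous 4-manifolds}

The next lemma is the argument of \cite[Theorem 5.2]{ABM}.

\begin{lemma}\label{red}
Let $M$ be simply connected and homogeneous, with $\W^+\ne0$. Then $k_+\le1$, with equality if and only if $M$ has a positive conformally K\"ahler structure. This structure is unique up to sign, it is preserved by every connected group of isometries, and $\ck_+=\R e^f\Omega$, where $2\dd f=\vartheta$.
\end{lemma}
\begin{proof}
The inequality is (F3). Given a positive conformally K\"ahler structure, $e^{-2f}\Omega$ is parallel for $e^{-2f}g$, so $e^f\Omega$ spans $\ck_+$ by (F1). Uniqueness and invariance follow. Conversely, if $\ck_+=\R\omega$, the zero set of $\omega$ is invariant under a transitive group. It is therefore empty, and (F2) applies.
\end{proof}

We shall use the following results on a simply connected homogeneous Riemannian 4-manifold $M$.

\begin{itemize}
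\item[(H1)] $M$ is symmetric, or isometric to a Lie group with a left invariant metric \cite{BB}.
\item[(H2)] If $M$ is conformally flat, it is homothetic to $\R^4$, $\Sp^4$, $\Hy^4$, $\R\times\Sp^3$, $\R\times\Hy^3$ or $\Sp^2\times\Hy^2$, where spheres and hyperbolic spaces have curvature $\pm1$ \cite{tak}.
\item[(H3)] If $M$ is a Lie group with a left invariant metric and exactly one of $\W^\pm$ vanishes, then up to scale its metric Lie algebra is $\mathfrak g(a,b)$ with $a\in\{\frac12,1\}$, $b\in\R$ (\cite{DS}, see also \cite[Section 4.2]{ABM}). In a suitable orthonormal coframe, with $\f=e^3+ie^4$, this Lie algebra is given by
$$\dd e^1=0,\qquad \dd e^2=2ae^{12}-e^{34},\qquad\dd\f=(a+ib)e^1\wedge\f.$$
We denote the corresponding simply connected group by $G(a,b)$.
\item[(H4)] If $M$ is symmetric, an isometry of constant displacement is a product of such isometries of the de Rham factors \cite{w1}. On $\R^n$ these are the translations, on $\Hy^n$ the identity, and on $\Sp^2$ or $\Sp^4$ the maps $\pm\mathrm{Id}$.
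\item[(H5)] If $M$ is an exponential solvable Lie group with a left invariant metric, every isometry of bounded displacement is the translation by a central element \cite{w2}.
\end{itemize}

Now let $M/\Gamma$ be a homogeneous Riemannian quotient of $M$. The identity component of its isometry group lifts to a connected transitive group $H$ of isometries of $M$ which centralizes $\Gamma$. In particular, the elements of $\Gamma$ have constant displacement. The conformal Killing forms of $M/\Gamma$ are the $\Gamma$-invariant ones of $M$.

\section{Conformally K\"ahler metrics on 4-dimensional Lie groups}\label{s3}

\subsection{The structure equations}

Let $G$ be a simply connected 4-dimensional Lie group with a left invariant metric $g$ and a left invariant conformally K\"ahler structure $J$, which we use to orient $G$. By the Levi decomposition, no 4-dimensional Lie algebra is perfect. So even if $\vartheta=0$ there is a closed invariant unit 1-form $e^1$ with $\vartheta\in\R e^1$. Write $e^1=\dd t$, where $t:G\to\R$ is a homomorphism. We complete $e^1$ to an invariant orthonormal coframe such that
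$$\psi:=e^1+ie^2\qquad\text{and}\qquad\f:=e^3+ie^4$$
have type $(1,0)$, and call such a coframe {\em adapted}. Then $\Omega=e^{12}+e^{34}$.

\begin{lemma}\label{struct}
After multiplying $\f$ by a unit complex number we have
\begin{equation}\label{se}
\begin{aligned}
\dd e^1&=0,\qquad \dd e^2=pe^{12}+qe^{34}+r\re(\psi\wedge\bar\f),\\
\dd\f&=\alpha\wedge\f+C\psi\wedge\bar\f+re^{12}+Ee^{34},\qquad \alpha=(a+iu)e^1+ive^2,
\end{aligned}
\end{equation}
where $p,q,r,a,u,v\in\R$ and $C,E\in\CC$ satisfy
\begin{align}
r(q+v+a-iu-2C)&=0,\label{j1}\\
q(2a-p)+r(r-E)&=0,\label{j2}\\
vp+2|C|^2+\tfrac12r(r-E)&=0,\label{j3}\\
C(p+2v-2iu)-\tfrac12r(r-E)&=0,\label{j4}\\
(a-iu)E-C\bar E+r(C-v-q)&=0,\label{j5}\\
vE+C\bar E+r(C+v)&=0.\label{j6}
\end{align}
Conversely, every solution defines a conformally K\"ahler Lie group, with $\vartheta=(2a-q)e^1$.
\end{lemma}
\begin{proof}
Integrability means that $\dd\psi=i\,\dd e^2$ and $\dd\f$ have no $(0,2)$-part. So the real form $\dd e^2$ has type $(1,1)$, and is as in \eqref{se} after a rotation of $\f$. Moreover $\dd\f=\alpha\wedge\f+C\psi\wedge\bar\f+De^{12}+Ee^{34}$, where $\alpha$ is a complex combination of $e^1,e^2$. Using $e^{34}=\frac i2\f\wedge\bar\f$ we get
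$$\dd\Omega=(2\re\alpha-qe^1)\wedge e^{34}+\re\big(i(D-r)\bar\f\big)\wedge e^{12}.$$
Hence $\vartheta\in\R e^1$ if and only if $D=r$ and $\re\alpha=ae^1$ for some $a$, and then $\vartheta=(2a-q)e^1$.

It remains to express $\dd^2=0$. From \eqref{se} we compute
\begin{align*}
\dd e^{12}&=-qe^{134}-re^{124},\qquad\qquad \dd e^{34}=2ae^{134}+re^{124},\\
\dd(\psi\wedge\bar\f)&=ie^{12}\wedge\big((p+v+a-iu)\bar\f+2\bar C\f\big)+(r\bar\psi-\bar E\psi)\wedge e^{34},\\
\dd(\alpha\wedge\f)&=ie^{12}\wedge\big(vp\,\f-C(a+iu-v)\bar\f\big)-(E\alpha+vr\psi)\wedge e^{34}.
\end{align*}
The terms of $\dd^2e^2$ divisible by $e^{12}$ give \eqref{j1}, and those divisible by $e^{34}$ give \eqref{j2}. The coefficients of $e^{12}\wedge\f$, $e^{12}\wedge\bar\f$, $e^{134}$ and $e^{234}$ in $\dd^2\f$ give \eqref{j3}--\eqref{j6}, in this order.
\end{proof}

By {\em rescaling} we mean multiplying the coframe by a non-zero real number. This is a homothety which divides all the constants by that number. When $u=0$ and $C$ is real, \eqref{se} reads
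\begin{equation}\label{real}
\begin{aligned}
\dd e^2&=pe^{12}+qe^{34}+r(e^{13}+e^{24}),\\
\dd e^3&=(a+C)e^{13}+(C-v)e^{24}+re^{12}+(\re E)e^{34},\\
\dd e^4&=(a-C)e^{14}+(C+v)e^{23}+(\im E)e^{34}.
\end{aligned}
\end{equation}

\begin{lemma}\label{weyl}
The eigenvalues of $\W^+$ are $-\frac\Delta3,\frac\Delta6,\frac\Delta6$, where
$$\Delta:=(p+q)(p+q-a-v)+|E+r|^2.$$
\end{lemma}
\begin{proof}
Put $c=2a-q$. The metric $e^{-ct}g$ is K\"ahler, and the $(2,0)$-form $\Psi=e^{-ct}\psi\wedge\f$ has constant length for it. By \eqref{se},
$$\dd\Psi=\big((p+q-a-v+iu)e^1-\tfrac i2(E+r)\bar\f\big)\wedge\Psi=i\gamma\wedge\Psi,$$
where $\gamma=ue^1-(p+q-a-v)e^2-\re((E+r)\bar\f)$ is real. The Ricci form is therefore $\dd\gamma$. Since $\langle\dd e^2,\Omega\rangle=p+q$ and $\langle\dd\f,\Omega\rangle=E+r$, the scalar curvature is $2e^{ct}\langle\dd\gamma,\Omega\rangle=-2e^{ct}\Delta$. We conclude by (F2) and the conformal covariance of $\W^+$.
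\end{proof}

\subsection{The model spaces}\label{models}

Let $\Sigma_\kappa$ be the complete simply connected surface of constant curvature $\kappa$. We define five families of simply connected Lie groups by means of an invariant orthonormal coframe with $\dd e^1=0$.

\smallskip

$\bullet$ $\R\times N_\kappa$, for $\kappa\in\R$:
$$\dd e^2=-e^{34},\qquad\dd e^3=\kappa e^{24},\qquad\dd e^4=-\kappa e^{23}.$$
Here $N_\kappa$ is a Berger sphere, the Heisenberg group or $\widetilde{\mathrm{SL}}_2(\R)$, according to the sign of $\kappa$. It fibres over $\Sigma_\kappa$ along the Killing field $e_2$, whose flow consists of the {\em vertical translations}.

\smallskip

$\bullet$ $S(\mu)$, for $\mu\in\R$:
$$\dd e^2=\mu e^{12},\qquad\dd e^3=e^{13},\qquad\dd e^4=e^{14}.$$
The metric is $\dd t^2+e^{2\mu t}\dd w^2+e^{2t}(\dd x^2+\dd y^2)$.

\smallskip

$\bullet$ $G(a):=G(a,0)$, for $a>0$:
$$\dd e^2=2ae^{12}-e^{34},\qquad\dd e^3=ae^{13},\qquad\dd e^4=ae^{14}.$$
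The metric is $\dd t^2+e^{4at}(\dd w-x\dd y)^2+e^{2at}(\dd x^2+\dd y^2)$, and $G(\frac12)=\CH^2$. The substitution $\f\mapsto e^{-ibt}\f$ shows that $G(a,b)$ is isometric to $G(a)$ for every $b$.

\smallskip

$\bullet$ $B(\tau)$, for $0\le\tau<\frac\pi2$, with $\eta:=\cos\tau\,e^1-\sin\tau\,e^4$:
$$\dd e^2=\eta\wedge(\cos\tau\,e^2+\sin\tau\,e^3),\quad\ \dd e^3=\eta\wedge(\sin\tau\,e^2-\cos\tau\,e^3),\quad\ \dd e^4=-e^{23}.$$
Rotating $(e^2,e^3)$ through the angle $\frac\tau2$ gives forms $f^2,f^3$ with
\begin{equation}\label{b}
\dd f^2=\eta\wedge f^2,\qquad\dd f^3=-\eta\wedge f^3,\qquad\dd e^4=-f^2\wedge f^3.
\end{equation}
The group is solvable for $\tau=0$, and isomorphic to $\R\times\widetilde{\mathrm{SL}}_2(\R)$ for $\tau>0$.

\smallskip

$\bullet$ $A(\lambda,q,m)$, for real parameters with $\lambda q=\lambda m=0$:
$$\dd e^2=e^{12}+qe^{34},\qquad\dd e^3=\lambda e^{13},\qquad\dd e^4=(\lambda+1)e^{14}-e^{23}+me^{34}.$$
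Replacing $\f$ by $-\f$ changes the sign of $m$. Note that $A(-1,0,0)=B(0)$.

\smallskip

In each case $e^1,\dots,e^4$ is an adapted coframe of a conformally K\"ahler structure $J_+$, with $u=0$ and the following constants.
{\small
$$\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccc|c}
&p&q&a&v&C&r&E&\Delta\\ \hline
\R\times N_\kappa&0&-1&0&-\kappa&0&0&0&1-\kappa\\
S(\mu)&\mu&0&1&0&0&0&0&\mu(\mu-1)\\
G(a)&2a&-1&a&0&0&0&0&(2a-1)(a-1)\\
B(\tau)&\cos^2\tau&\sin^2\tau&-\frac p2&-\frac p2-q&-\frac p2&\sqrt{pq}&-r&2\\
A(\lambda,q,m)&1&q&\lambda+\frac12&-\frac12&-\frac12&0&im&(1+q)(1+q-\lambda)+m^2
\end{array}$$}

The first four families also have a negative conformally K\"ahler structure $J_-$. Indeed, whenever $r=C=E=0$, replacing $\f$ by $\bar\f$ preserves the shape of \eqref{se} and changes the signs of $q,u,v$. This applies to the first three families, and to all the groups $G(a,b)$. The value of $\Delta$ is unchanged for $\R\times N_\kappa$ and $S(\mu)$, and becomes $(2a+1)(a+1)$ for $G(a)$. On $B(\tau)$, the map
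$$(e^1,f^2,f^3,e^4)\mapsto(-e^1,f^3,f^2,-e^4)$$
preserves \eqref{b}. It thus defines an isometric automorphism which reverses the orientation, and we let $J_-$ be the image of $J_+$. The last family behaves differently.

\begin{lemma}\label{neg}
If $A(\lambda,q,m)$ has a negative left invariant integrable orthogonal complex structure, then $(\lambda,q,m)$ is $(\pm1,0,0)$, $(0,-1,0)$ or $(0,1,m)$.
\end{lemma}
\begin{proof}
One of the two eigenspaces of such a structure is spanned, for some $z\in\CC$, by
$$X=e_1+ie_2+z(e_3+ie_4),\qquad Y=e_3-ie_4-z(e_1-ie_2).$$
The numbers $w_j=\dd e^j(X,Y)=-e^j([X,Y])$ are
$$w_1=0,\quad w_2=2i(1-q)z,\quad w_3=\lambda(1+z^2),\quad iw_4=(\lambda+2)(1-z^2)+2mz.$$
The eigenspace is an isotropic subalgebra, so $[X,Y]$ is orthogonal to $X$ and $Y$. This means that $iw_2+z(w_3+iw_4)=0$ and $w_3-iw_4+izw_2=0$. With $\nu=\lambda+q$, these equations become
$$z(z^2-mz-\nu)=0,\qquad \nu z^2-mz-1=0.$$
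The second one shows that $z\ne0$. Dividing the first one by $z$ and subtracting gives $(1-\nu)(1+z^2)=0$. So either $\nu=1$, or $z=\pm i$ and $(\nu,m)=(-1,0)$. Since $\lambda q=\lambda m=0$, the lemma follows.
\end{proof}

\subsection{The solutions of the structure equations}

We first record a way of recognizing products. Suppose that two forms $\xi,\xi'$ of an invariant orthonormal coframe are closed, and that the column $\sigma$ of the other two satisfies
\begin{equation}\label{prod}
\dd\sigma=(P\xi+Q\xi')\wedge\sigma,\qquad P,Q\text{ symmetric},\quad\det P+\det Q=0.
\end{equation}
Then $P$ and $Q$ commute, because $\dd^2\sigma=0$. After a rotation we thus have $\dd\sigma^j=\ell_j\wedge\sigma^j$ with $\ell_j$ in the span of $\xi,\xi'$, and $\langle\ell_1,\ell_2\rangle=\det P+\det Q=0$. The Lie algebra is then an orthogonal sum of two 2-dimensional ideals, so the group is isometric to some $\Sigma_\kappa\times\Sigma_{\kappa'}$. This is the case for $A(0,1,m)$, with $\sigma=(e^2,e^4)$, $(\xi,\xi')=(e^1,e^3)$, $P=\mathrm{Id}$ and $Q=\left(\begin{smallmatrix}0&1\\1&m\end{smallmatrix}\right)$.

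\begin{prop}\label{list}
A simply connected Lie group with a left invariant metric, a positive left invariant conformally K\"ahler structure and $\W^+\ne0$ is homothetic to a product $\Sigma_\kappa\times\Sigma_{\kappa'}$ or to a member of one of the five families of Section \ref{models}.
\end{prop}
\begin{proof}
We solve \eqref{j1}--\eqref{j6} under the assumption $\Delta\ne0$.

\smallskip

{\em Case 1: $r=C=a=0$.} Here $\dd\f=i\chi\wedge\f$ for a real invariant 1-form $\chi$, and $\dd^2\f=0$ forces $\dd\chi=\kappa e^{34}$ for a constant $\kappa$. So $(e^3)^2+(e^4)^2$ is locally the pull-back of the metric of $\Sigma_\kappa$. If $q=0$, then $\dd e^2=pe^{12}$ and the metric is locally that of $\Sigma_{-p^2}\times\Sigma_\kappa$. If $q\ne0$, then $p=0$ by \eqref{j2}. After rescaling, $\dd e^2=-e^{34}$ and the metric is locally that of $\R\times N_\kappa$. The isometries are global because all these spaces are analytic, complete and simply connected.

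\smallskip

{\em Case 2: $r=C=0$, $a\ne0$.} The system gives $E=0$, $q(2a-p)=0$ and $vp=0$, hence also $vq=0$. Thus $ue^1+ve^2$ is closed, say equal to $\dd h$. Replacing $\f$ by $e^{-ih}\f$ gives an orthonormal coframe satisfying \eqref{se} with $u=v=0$. If $q=0$ we obtain $S(p/a)$. Otherwise $p=2a$, and we obtain $G(|a/q|)$ after rescaling and possibly conjugating $\f$.

\smallskip

{\em Case 3: $r=0$, $C\ne0$.} By \eqref{j4}, $u=0$ and $p=-2v$. Then \eqref{j3} gives $|C|=|v|$. Since $r=0$ we may still rotate $\f$, and so arrange that $C=v$. We rescale so that $v=-\frac12$. By \eqref{j6}, $E=im$ with $m$ real. With $\lambda=a+v$, equations \eqref{j2} and \eqref{j5} become $\lambda q=\lambda m=0$. This is $A(\lambda,q,m)$.

\smallskip

{\em Case 4: $r\ne0$.} By \eqref{j2}, $E$ is real. Using \eqref{j1}, equations \eqref{j5} and \eqref{j6} become
$$(E+r)(a-iu-C)=0,\qquad(E+r)(C+v)=0.$$
Suppose first that $a-iu=C=-v$. Then $u=0$, and $q=2a$ by \eqref{j1}. By \eqref{real}, $e^4$ is closed and $\sigma=(e^2,e^3)$ satisfies $\dd\sigma=(Pe^1+Qe^4)\wedge\sigma$ with
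$$P=\begin{pmatrix}p&r\\r&2a\end{pmatrix},\qquad Q=-\begin{pmatrix}r&2a\\2a&E\end{pmatrix}.$$
Equation \eqref{j2} says that $\det P+\det Q=0$. So \eqref{prod} holds, and the metric is a product.

In the remaining situation $E=-r$, and the system reduces to
\begin{gather*}
2C=q+v+a-iu,\qquad q(2a-p)=-2r^2,\\
vp+2|C|^2=-r^2,\qquad C(p+2v-2iu)=r^2.
\end{gather*}
By the last equation, $p+2v-2iu$ is a positive multiple of $\bar C$. By the first one, $\im\bar C=\frac u2$. Hence $u=0$ and $C$ is real. The sum of the last two equations is now $(v+C)(p+2C)=0$.

If $v=-C$, then $q=3C-a$ and $r^2=C(p-2C)$, and the second equation becomes $(a-C)(p-2a+4C)=0$. The case $a=C$ was treated above. If $p=2a-4C$, then $p+q=a+v$ and $\Delta=0$, which is excluded.

If $p=-2C$, then $q=2C-v-a$ and $r^2=2C(v-C)$, and the second equation becomes $(C-a)(a+v)=0$. If $a=-v$, then $p+q=0$ and again $\Delta=0$. So $a=C=-\frac p2$, $v=-\frac p2-q$ and $pq=r^2>0$. After rescaling so that $p+q=1$, and changing the sign of $\f$ if $r<0$, these are the constants of $B(\tau)$ for some $\tau>0$.
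\end{proof}

\section{(Half-)conformally flat homogeneous spaces}\label{s4}

\subsection{Conformally flat spaces}

The simply connected ones are covered by (H2) and (F5), so we only need to consider their quotients.

\begin{prop}\label{flat}
Up to homothety, the conformally flat homogeneous 4-manifolds which are not simply connected and have $\ck\ne0$ are the following. All of them have $k_+=k_-=:k$.
\begin{enumerate}
\item $\Sp^1\times\R^3$, with $k=4$, and the flat manifolds $T^j\times\R^{4-j}$, $2\le j\le 4$, with $k=3$.
\item $(\R/\ell\Z)\times\Hy^3$, $\ell>0$, with $k=10$ if $\ell\in2\pi\Z$ and $k=4$ otherwise.
\item $(\R/\ell\Z)\times\Sp^3$, $\ell>0$, with $k=4$.
\item $\R\times(\Sp^3/\Gamma)$, for a finite non-trivial subgroup $\Gamma\subset\SU(2)$. Here $k=6$ if $\Gamma=\{\pm1\}$, $k=4$ if $\Gamma$ is cyclic of order at least $3$, and $k=3$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
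Let $\Gamma$ be the group of deck transformations. It preserves the orientation, so (H4) rules out the universal covers $\Sp^4$, $\Hy^4$ and $\Sp^2\times\Hy^2$. It also shows that $\Gamma$ consists of translations of the Euclidean factor in $\R^4$ and $\R\times\Hy^3$. On $\R\times\Sp^3$, the centralizing group $H$ projects to a connected subgroup of $\mathrm{SO}(4)$ which is transitive on $\Sp^3$, and hence contains one of the two factors $\SU(2)$. So $\Gamma$ lies in the product of $\R$ and the other factor. Conversely, all discrete groups of these kinds give homogeneous quotients.

On $\R^4$ the elements of $\ck_\pm$ are
\begin{equation}\label{poly}
\omega_0+(x\wedge b)_\pm+(x\wedge\beta(x))_\pm,\qquad(\omega_0,b,\beta)\in\Lambda^2_\pm\oplus\R^4\oplus\Lambda^2_\mp,
\end{equation}
with $\theta=b+2\beta(x)$. A non-zero $\beta$ is invertible, and $(y\wedge b)_\pm=0$ only if $y\wedge b=0$. So \eqref{poly} is invariant under the translation by $y\ne0$ if and only if $\beta=0$ and $b\in\R y$. This proves (1).

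The space $\R\times\Hy^3$ is conformal to the universal cover of $\R^4\setminus\R^2$, and the translation by $\ell$ becomes the rotation through the angle $\ell$ about $\R^2$. For $\ell\notin2\pi\Z$, its fixed spaces in the three summands of \eqref{poly} have dimensions $1,2,1$. This proves (2).

Finally, $\R\times\Sp^3$ is conformal to $\R^4\setminus\{0\}$. By (F1), an element $(s,h)\in\R\times\SU(2)$ acts on the three summands by pull-back by $h$, multiplied respectively by $e^{-s},1,e^s$. If $s\ne0$ it fixes no non-zero vector in the outer summands, and if $h\ne1$ it fixes none in the middle one. Thus $\ck\ne0$ requires $\Gamma\subset\R$, which gives (3), or $\Gamma\subset\SU(2)$. The group $\SU(2)$ acts trivially on one of $\Lambda^2_\pm$, and through $\mathrm{SO}(3)$ on the other. This gives (4).
\end{proof}

\subsection{The space $G(1)$}

Put $z=e^{-t}$ and $\zeta=\dd w-x\dd y$. Then
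$$g_0:=z^3g=z(\dd x^2+\dd y^2+\dd z^2)+z^{-1}\zeta^2$$
is hyperk\"ahler (cf.\ \cite{bar}). It is the Gibbons--Hawking metric with potential $z$, and its parallel self-dual forms are
$$\Omega_1=\zeta\wedge\dd x+z\,\dd y\wedge\dd z,\quad\Omega_2=\zeta\wedge\dd y+z\,\dd z\wedge\dd x,\quad\Omega_3=\zeta\wedge\dd z+z\,\dd x\wedge\dd y.$$
Further solutions of \eqref{ck} come from hyperk\"ahler moment maps, in the sense of \cite{HKLR}.

\begin{prop}\label{six}
The space $G(1)$ has $(k_+,k_-)=(6,1)$. The elements of $\ck_+$ are the forms $z^{-9/2}\sum_jh_j\Omega_j$, where $h=(h_1,h_2,h_3)$ is the sum of a constant vector and a linear combination of
\begin{equation}\label{mom}
(x,y,z),\qquad\big(\tfrac12(z^2-x^2),\,-w,\,-xz\big),\qquad\big(xy-w,\,\tfrac12(y^2-z^2),\,yz\big).
\end{equation}
\end{prop}
\begin{proof}
The structure $J_-$ has $\Delta=6$. So $\W^-\ne0$ and $k_-=1$, by Lemmas \ref{weyl} and \ref{red}.

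By (F1) we may compute $\ck_+$ for the metric $g_0$. The three maps \eqref{mom} satisfy $\dd h_j=K\lrcorner\,\Omega_j$ for $K=\partial_w$, $\partial_y$ and $\partial_x+y\partial_w$ respectively. Hence
$$\nabla_X\Big(\sum_jh_j\Omega_j\Big)=\sum_j\Omega_j(K,X)\Omega_j=-2(X\wedge K)_+.$$
Together with the $\Omega_j$, this gives six independent solutions of \eqref{ck}.

Conversely, let $\omega$ solve \eqref{ck} for $g_0$. By (F4), $\theta$ is a Killing field and $\nabla\theta$ is anti-self-dual. The $g_0$-norm of the Weyl tensor is a non-zero constant multiple of $z^{-3}$, so $\dd z(\theta)=0$. If $\theta$ vanishes at a point $o$, differentiating this identity shows that $(\nabla\theta)_o$ is not invertible. Being anti-self-dual, it is zero, and therefore $\theta\equiv0$. Thus the map $\omega\mapsto\theta_o$ takes values in the 3-dimensional space $\ker(\dd z)_o$, and its kernel is spanned by the $\Omega_j$. It follows that $k_+\le6$.
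\end{proof}

\section{Conformal Killing forms on homogeneous 4-manifolds}\label{s5}

\begin{theorem}\label{main}
A simply connected homogeneous Riemannian 4-manifold has a non-zero conformal Killing 2-form if and only if it is homothetic to one of the following spaces, oriented so that $k_+\ge k_-$.
\begin{enumerate}
\item $\R^4$, $\Sp^4$, $\Hy^4$, $\R\times\Sp^3$, $\R\times\Hy^3$ and $\Sp^2\times\Hy^2$, with $(k_+,k_-)=(10,10)$.
\item $\CP^2$ and $\CH^2$, with $(k_+,k_-)=(8,1)$.
\item $G(1)$, with $(k_+,k_-)=(6,1)$.
\item The following spaces, with $(k_+,k_-)=(1,1)$:
\begin{itemize}
\item $\Sigma_\kappa\times\Sigma_{\kappa'}$, for $\kappa+\kappa'=\pm1$ and $\kappa\le\kappa'$;
\item $\R\times N_\kappa$, for $\kappa\ne1$;
\item $S(\mu)$, for $\mu\ne0,1$;
\item $G(a)$, for $a>0$ and $a\ne\frac12,1$;
\item $B(\tau)$, for $0\le\tau<\frac\pi2$.
\end{itemize}
\item The following spaces, with $(k_+,k_-)=(1,0)$:
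\begin{itemize}
\item $A(\lambda,0,0)$, for $\lambda\ne0,\pm1$;
\item $A(0,q,m)$, for $q\ne1$, $m\ge0$ and $(q,m)\ne(-1,0)$.
\end{itemize}
\end{enumerate}
No two spaces in this list are homothetic. In cases {\rm(4)} and {\rm(5)}, $\ck$ is spanned by the forms $e^f\Omega$ attached to the conformally K\"ahler structures by Lemma \ref{red}.
\end{theorem}
\begin{proof}
{\em The dimensions.} Cases (1)--(3) are given by (F5) and Proposition \ref{six}. The spaces in (4) have conformally K\"ahler structures of both orientations. Both $\W^+$ and $\W^-$ are non-zero, by (F2) for the products and by the values of $\Delta$ in Section \ref{models} for the others. So $k_\pm=1$ by Lemma \ref{red}.

In case (5) we have $\Delta\ne0$, so $\W^+\ne0$ and $k_+=1$. By Lemma \ref{neg} there is no negative left invariant orthogonal complex structure. The Lie algebras in (H3) have such structures for both orientations, so $\W^-\ne0$. Lemma \ref{red} now gives $k_-=0$.

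\smallskip

{\em The list is complete.} Suppose that $\ck\ne0$. If $M$ is conformally flat, we are in case (1) by (H2). The other symmetric spaces are $\CP^2$, $\CH^2$ and the products in (4). By (H1) we may thus assume that $M$ is a Lie group which is neither symmetric nor conformally flat. If one of $\W^\pm$ vanishes, (H3) shows that $M$ is homothetic to $G(1)$. Otherwise Lemma \ref{red} and Proposition \ref{list} show that $M$ belongs to one of the five families of Section \ref{models}. We may take $m\ge0$. The parameters omitted from (4) and (5) are then those with $\Delta=0$, and those of the group $A(-1,0,0)=B(0)$ and of the products $A(0,1,m)$.

\smallskip

{\em There are no repetitions.} The five cases are distinguished by $(k_+,k_-)$, and the claim is clear in (1)--(3). In (4) and (5), a homothety matches the conformally K\"ahler structures up to sign, by Lemma \ref{red}. The formula $\vartheta=(2a-q)e^1$ shows that K\"ahler structures occur only on $A(-\frac12,0,0)$ and on the products, and the latter are distinguished by their Ricci tensors.

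On each of the other spaces, a conformally K\"ahler structure $J$ determines $e^1=\pm\vartheta/|\vartheta|$, and then $e^2$ and $e^{34}$. It therefore determines $p$, $q$ and $2a-q$ up to a common sign, and $-J$ gives the same numbers. By Lemma \ref{weyl}, the quadruple $(p,q,a,\Delta)$, taken modulo
$$(p,q,a,\Delta)\sim(sp,sq,sa,s^2\Delta),\qquad s\ne0,$$
is a homothety invariant of $(g,\pm J)$. In case (5) it determines $\lambda$, $q$ and $m^2$. In case (4) it determines the parameter within each family, whichever of $J_\pm$ is used. It also separates the families. Indeed, $p=a=0$ only for $\R\times N_\kappa$. When $pq\ne0$, we have $2a=p$ for $G(a)$ and $2a=-p$ for $B(\tau)$. Finally, the invariant $(-2,0,1,8)$ of $B(0)$ is not of the form $(\mu,0,1,\mu(\mu-1))$.
\end{proof}

\begin{theorem}\label{main2}
An oriented homogeneous Riemannian 4-manifold which is not simply connected has a non-zero conformal Killing 2-form if and only if it is homothetic to one of the spaces of Proposition \ref{flat}, or to one of the following quotients by a non-trivial discrete group $\Gamma$.
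\begin{enumerate}
\item $\Sigma_\kappa\times(\R^2/\Gamma)$, where $\kappa=\pm1$ and $\Gamma$ consists of translations.
\item $\R\times(N_\kappa/\Gamma)$, where $\kappa\ne1$ and $\Gamma$ consists of vertical translations.
\item $B(\tau)/\Gamma$, where $\Gamma$ is central and contained in $\ker t$.
\item $A(0,q,0)/\Gamma$, where $q<0$, $q\ne-1$, and $\Gamma$ is central and contained in $\ker t$.
\end{enumerate}
We have $(k_+,k_-)=(1,1)$ in cases {\rm(1)--(3)}, and $(k_+,k_-)=(1,0)$ in case {\rm(4)}.
\end{theorem}

The central elements in $\ker t$ form a group isomorphic to $\R$ for $B(0)$, and to $\Z$ for the other groups in (3) and (4).

\begin{proof}
Each listed group $\Gamma$ commutes with a transitive group of isometries and fixes all the forms $e^f\Omega$. So the quotients are homogeneous and have the same $k_\pm$ as their universal covers.

Conversely, let $M/\Gamma$ be homogeneous and not conformally flat, with $M$ simply connected, $\Gamma\ne\{1\}$ and $\ck(M/\Gamma)\ne0$. Then $M$ appears in cases (2)--(5) of Theorem \ref{main}. It is not $\CP^2$, all of whose isometries have fixed points. The groups $G(a)$, $S(\mu)$ with $\mu\ne0$, and $A(\lambda,0,0)$ with $\lambda\ne0,-1$ are completely solvable. Their centre is trivial, since $\mathrm{ad}_{e_1}$ is invertible on $\ker e^1$. So they are excluded by (H5).

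On the remaining spaces, $\Gamma$ fixes one of the forms $e^f\Omega$, hence both $f$ and $\Omega$. The connected transitive group $H$ which centralizes $\Gamma$ also fixes $\Omega$. Those of the remaining spaces which have $k_-=1$ admit an orientation-reversing isometry, so we may assume that $\Omega$ is positive.

If $M$ is a product of surfaces, $\Omega$ is the sum of their area forms. By (H4), $\Gamma$ consists of translations of a flat factor, and we are in case (1).

Let $M=\R\times N_\kappa$. Then $\Gamma$ fixes $t$, $e^2$ and $e^{34}$. So each $\gamma\in\Gamma$ covers an orientation-preserving isometry of $\Sigma_\kappa$, which commutes with the transitive action of $H$ on $\Sigma_\kappa$. This isometry is the identity, by (H4) if $\kappa\ne0$ and by (H5) if $\kappa=0$. Since $\gamma$ preserves $t$ and $e^2$, it is a vertical translation. This is case (2).

Finally, let $M$ be $B(\tau)$ or $A(0,q,m)$, so that $\vartheta\ne0$ and $C\ne0$. An isometry which fixes $\Omega$ fixes $\psi$ and multiplies $\f$ by a function $h$ of modulus one. Comparing the coefficients of $\psi\wedge\bar\f$ in \eqref{se} gives $h=\pm1$. So $H$ preserves the coframe, and is therefore the group of left translations. Consequently $\Gamma$ consists of right translations. We claim that $h=1$ for each of them. For $B(\tau)$ with $\tau>0$, this follows from the invariance of $\dd e^2$, since $r\ne0$. For $B(0)$ it holds because the adjoint representation has positive eigenvalues. For $A(0,q,m)$ it holds because $e^3$ is closed, hence bi-invariant. Thus $\Gamma$ is central, and it lies in $\ker t$ because it fixes $f$.

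It remains to observe that $A(0,q,m)$ is the semidirect product $\R^2\ltimes\R^2$ in which $(t,s)$ acts by $e^{-t}\exp(-sQ)$, where $Q=\left(\begin{smallmatrix}0&q\\1&m\end{smallmatrix}\right)$. A non-trivial central element with $t=0$ exists if and only if $\exp(sQ)=\mathrm{Id}$ for some $s\ne0$, that is, if and only if $m=0$ and $q<0$.
\end{proof}

\begin{cor}\label{killing}
A simply connected homogeneous 4-manifold which is not conformally flat has a non-parallel Killing 2-form if and only if it is homothetic to $S(\mu)$ with $\mu\ne0,1$. The Killing 2-forms are then the constant multiples of $e^{3t}\dd x\wedge\dd y$.
\end{cor}
\begin{proof}
By \eqref{ck}, a co-closed element of $\ck_\pm$ is parallel. So if $\omega$ is a non-parallel Killing form, neither of $\omega_\pm$ is parallel. This leaves $G(1)$ and the last four families in Theorem \ref{main}(4).

On $G(1)$, an element of $\ck_+$ has norm $\sqrt2z^{-3/2}|h|$, with $h$ as in Proposition \ref{six}. No non-zero such polynomial $h$ vanishes identically on $\{z=0\}$. So the norm of a non-zero element of $\ck_+$ is neither constant nor proportional to $z^{-1/2}$, which is the norm of a generator of $\ck_-$.

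In particular, none of the spaces under consideration has a non-zero parallel self-dual form. Hence $\omega\mapsto\omega_-$ is injective on Killing forms, and the Killing forms constitute the line $\R\omega$. This line is invariant under isometries, so $|\omega_+|/|\omega_-|$ is constant. This excludes $G(1)$, and on the other spaces it forces the Lee forms of $J_+$ and $J_-$ to be equal. They are non-zero and opposite on $\R\times N_\kappa$ and $B(\tau)$, and they are $(2a\pm1)e^1$ on $G(a)$. Only $S(\mu)$ remains. There $\ck$ is spanned by $e^t(e^{12}\pm e^{34})$. The form $e^te^{34}=e^{3t}\dd x\wedge\dd y$ is co-closed, since $e^te^{12}$ is closed, and its norm is not constant.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{main2} also classify, up to conformal equivalence, the Riemannian 4-manifolds with $\ck\ne0$ and $\W\ne0$ whose {\em conformal} group is transitive. Indeed, that group acts by isometries of $|\W|\,g$, and $k_\pm$ are conformal invariants by (F1).
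\end{remark}

\begin{thebibliography}{99}

\bibitem{achk} D. V. Alekseevsky, V. Cort\'es, K. Hasegawa, Y. Kamishima, {\sl Homogeneous locally conformally K\"ahler and Sasaki manifolds}, Internat. J. Math. {\bf 26} (6) (2015).

\bibitem{ABM} A. Andrada, M. L. Barberis, A. Moroianu, {\sl Conformal Killing 2-forms on 4-dimensional manifolds}, arXiv:1602.02001.

\bibitem{AO} D. Angella, M. Origlia, {\sl Locally conformally K\"ahler structures on four-dimensional solvable Lie algebras}, Complex Manifolds {\bf 7} (2020), 1--35; arXiv:1809.08149.

\bibitem{bar} M. L. Barberis, {\sl Hyper-K\"ahler metrics conformal to left invariant metrics on four-dimensional Lie groups}, Math. Phys. Anal. Geom. {\bf 6} (2003), 1--8.

\bibitem{BB} L. B\'erard-Bergery, {\sl Les espaces homog\`enes riemanniens de dimension 4}, G\'eom\'etrie riemannienne en dimension 4 (S\'eminaire Arthur Besse 1978/79), 40--60, CEDIC, Paris, 1981.

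\bibitem{DS} V. De Smedt, S. Salamon, {\sl Anti-self-dual metrics on Lie groups}, Contemp. Math. {\bf 308} (2002), 63--75.

\bibitem{DT} M. Dunajski, P. Tod, {\sl Four-dimensional metrics conformal to K\"ahler}, Math. Proc. Cambridge Philos. Soc. {\bf 148} (2010), 485--503.

\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek, {\sl Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. {\bf 108} (1987), 535--589.

\bibitem{ov} G. Ovando, {\sl Invariant pseudo-K\"ahler metrics in dimension four}, J. Lie Theory {\bf 16} (2006), 371--391.

\bibitem{pon} M. Pontecorvo, {\sl On twistor spaces of anti-self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. {\bf 331} (1992), 653--661.

\bibitem{uwe} U. Semmelmann, {\sl Conformal Killing forms on Riemannian manifolds}, Math. Z. {\bf 245} (2003), 503--527.

\bibitem{tak} H. Takagi, {\sl Conformally flat Riemannian manifolds admitting a transitive group of isometries}, T\^ohoku Math. J. {\bf 27} (1975), 103--110.

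\bibitem{vdb} N. Van den Bergh, {\sl Homogeneous Killing spinor spacetimes}, Class. Quantum Grav. {\bf 28} (2011).

\bibitem{w1} J. A. Wolf, {\sl Locally symmetric homogeneous spaces}, Comment. Math. Helv. {\bf 37} (1962), 65--101.

\bibitem{w2} J. A. Wolf, {\sl Bounded isometries and homogeneous quotients}, J. Geom. Anal. {\bf 27} (2017), 56--64.

\end{thebibliography}
\end{document}
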